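\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exple}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\fX}{\mathfrak X}\newcommand{\fY}{\mathfrak Y}
\newcommand{\fB}{\mathfrak B}\newcommand{\fZ}{\mathfrak Z}
\newcommand{\CC}{\mathcal C}\newcommand{\MM}{\mathcal M}
\newcommand{\Z}{\mathbb Z}\newcommand{\HH}{\mathbb H}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Van Kampen's theorem for complexes of bisets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The biset of a topological correspondence is known to split as a graph of bisets along finite $1$-dimensional covers. We show that it splits as a \emph{complex of bisets} along arbitrary open covers, and along locally finite closed covers with no condition on neighbourhoods of the pieces.

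We then determine which Thurston maps split into finitely many cyclic bisets, as polynomials do along their Hubbard trees. They are exactly the maps with no Anosov piece. Levy cycles are allowed and no iterate is taken. Dimension two always suffices, and dimension one does not.
\end{abstract}
\maketitle

\section{Introduction}
Bartholdi and Dudko proved in~\cite{bd1} a van Kampen theorem for bisets, and used it to cut the biset of a post-critically finite polynomial into cyclic pieces. We extend their theorem to covers of any size and dimension, and find all Thurston maps that can be cut in this way.

\subsection{Bisets}
A correspondence $Y\xleftarrow{i}Z\xrightarrow{f}X$ has a \emph{biset} $B(f,i)$, on which $\pi_1(Y)$ acts from the left and $\pi_1(X)$ from the right. The main theorem of~\cite[\S4.2]{bd1} computes it from covers of the three spaces. These covers must be finite, compatible with $f$ and $i$, and $1$-dimensional, and their intersections must have neighbourhoods of the right homotopy type. The closed simplices of a triangulated sphere are already excluded.

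We replace graphs by small categories, and obtain \emph{complexes of bisets}. Theorem~\ref{thm:vk} identifies $B(f,i)$ with the fundamental biset of such a complex, for covers indexed by arbitrary posets. The pieces through a point must form a simply connected poset in $X$ and $Y$, and a connected one in $Z$. This can always be arranged by adding intersections. So for open covers no hypothesis remains, not even compatibility; see Corollary~\ref{cor:open}. The theorem also treats closed covers. There the pieces of $Z$ need only be locally path connected, and may for instance be Sierpi\'nski carpets. Theorem~\ref{thm:criterion} gives a necessary and sufficient condition on the cover of $Z$, which contains the theorem of~\cite{bd1}.

The underlying statement about fundamental groups, Proposition~\ref{prop:groups}, is a variant of known results: see~\cite{brs} and~\cite[Theorem~A.3.1]{lurie} for open covers, and~\cite{gramain,bourbaki} for closed ones. Complexes of groups are as in~\cite{bh}, and are viewed as categories as in~\cite{nek2}.

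\subsection{Applications}
By~\cite[\S5.2]{bd1}, the Hubbard tree of a polynomial splits its biset into \emph{cyclic} bisets, that is, transitive bisets over cyclic groups. The splitting is a \emph{covering}: paths lift uniquely, so the biset can be read off from it. We ask which Thurston maps have such a splitting.

Say that a Thurston map has an \emph{Anosov piece} if, along some invariant multicurve, one of its return maps is a pseudo-Anosov homeomorphism, or the quotient of a torus endomorphism with an eigenvalue of modulus less than $1$. Theorem~\ref{thm:thurston} is the following statement, valid over the fundamental group of the punctured sphere and over each of its orbisphere quotients.
\begin{quote}\itshape
The biset of a Thurston map is the fundamental biset of a finite covering complex of cyclic bisets if and only if the map has no Anosov piece. The complex may then be taken of dimension at most $2$.
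\end{quote}
Graphs do not suffice, even for rational maps over their orbifold groups; see~\S\ref{ss:graphs}.

The closest earlier result is due to Nekrashevych~\cite{nek1,nek2}, who models every contracting biset on a finite complex of finite groups. This essentially settles the case of expanding maps over the minimal orbifold group. The bisets considered here are in general not contracting, because of Levy cycles and of non-critical cycles of punctures. These cases and the converse are, to our knowledge, new. Subdivision rules give more rigid models, known for large iterates of expanding maps and of rational maps~\cite{bm,cfp,cgz}. Floyd, Parry and Pilgrim~\cite{fpp} treat iterates of Levy-free and torus-covered maps, and give an obstruction in the presence of Levy cycles, where they leave the classification open. Our complexes are not embedded in the sphere, and do not settle these questions about subdivision rules.

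\subsection{Notation}
Arrows of a category are composed from left to right, as are paths; concatenation is written $\#$. A \emph{local system} on a space or category is a functor from its fundamental groupoid to sets, and its values on paths are called \emph{transports}. A space is \emph{tame} if it is locally path connected and semilocally simply connected. An action on a simplicial complex is \emph{cocompact} if it has finitely many orbits of simplices. Simplicial maps may collapse simplices.

\section{Complexes of bisets}
\subsection{Complexes of groups}
\begin{defn}[Complexes of groups]
A \emph{complex of groups} over a small category $I$ is a category $\fX$ with a functor $t\mapsto[t]$ to $I$, which is the identity on objects, such that
\begin{itemize}
\item the arrows above $1_x$ form a group $G_x$;
\item for every arrow $e\colon x\to x'$ of $I$, the set $\fX(e)$ of arrows above $e$ is a single free orbit of $G_{x'}$.
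\end{itemize}
The groupoid $\pi_1(\fX)$ is obtained by inverting all arrows. The complex is \emph{finite} if $I$ is, and its \emph{dimension} is the maximal length of a chain of non-identity arrows in $I$.
\end{defn}
Each $t\in\fX(e)$ gives a homomorphism $G_x\to G_{x'}$, not necessarily injective, by $gt=tg'$. A complex of dimension $1$ is thus a graph of groups.

\subsection{Covers and van Kampen's theorem}
\begin{defn}[Covers]
A \emph{cover} of a space $X$ is a family $(U_x)_{x\in I}$ of \emph{pieces} with union $X$, indexed by a poset, with $U_x\subseteq U_{x'}$ for $x\le x'$. Put $I_p=\{x\mid p\in U_x\}$. The cover is
\begin{itemize}
\item \emph{$0$-complete} if all $I_p$ are connected, and \emph{$1$-complete} if they are all simply connected;
\item \emph{open} if every piece has open preimage under every continuous map $[0,1]^2\to X$; open sets and their path components have this property;
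\item \emph{closed} if it is locally finite, and its pieces are closed and locally path connected.
\end{itemize}
\end{defn}
Suppose that the pieces are path connected, with basepoints $*_x$. The cover then defines a complex of groups $\fX$ over $I$ with $G_x=\pi_1(U_x,*_x)$. Its arrows above $x\le x'$ are the paths in $U_{x'}$ from $*_x$ to $*_{x'}$, up to homotopy in $U_{x'}$. Taking these paths up to homotopy in $X$ gives the \emph{reduced} complex.

\begin{prop}\label{prop:groups}
Let $X$ be path connected, with a $1$-complete cover by path connected pieces. Assume that the cover is open, or that it is closed and $X$ and the pieces are tame. Then $\pi_1(\fX,x)\to\pi_1(X,*_x)$ is an isomorphism. The same holds for the reduced complex, and then the pieces need not be tame.
\end{prop}
\begin{proof}
It suffices to show that restriction of local systems from $X$ to $\fX$ is an equivalence of categories. A local system on $\fX$ amounts to local systems $L_x$ on the $U_x$, with compatible isomorphisms $L_x\to L_{x'}|_{U_x}$ for $x\le x'$. In the reduced case, loops contractible in $X$ must moreover act trivially. Since $I_p$ is simply connected, the fibres $L_x(p)$ are canonically identified with one set $L(p)$. Morphisms of local systems induce maps between these sets.

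Let the cover be open, and let a path $\gamma$ lie in both $U_x$ and $U_{x'}$. Given a time $s$, join $x$ to $x'$ by a zigzag in $I_{\gamma(s)}$. Near time $s$ the path stays in all pieces of the zigzag. So the transports of $L_x$ and $L_{x'}$ along $\gamma$ agree locally, hence globally. We may therefore define transport along any path by subdividing it. It is invariant under homotopy, since a homotopy can be cut into squares that each map to one piece. Morphisms commute with it by subdivision.

Let the cover be closed. Small loops act trivially on $L_x$, so $L_x$ is a covering space of $U_x$. Fix $p\in X$. For $x$ in the finite poset $I_p$, choose path connected neighbourhoods $N_x$ of $p$ in $U_x$ whose loops act trivially, with $N_x\subseteq N_{x'}$ for $x\le x'$. Let $N$ be an open neighbourhood of $p$ in $X$ that misses the other pieces and satisfies $N\cap U_x\subseteq N_x$. For $p'\in N$, transport in $N_x$ gives a bijection $L(p)\to L(p')$. It is independent of $x\in I_{p'}$, because $I_{p'}$ is connected. These bijections trivialize $L$ over $N$. Transition maps and morphisms are continuous on each piece of a locally finite closed cover, hence continuous. So $L$ is a covering space of $X$ extending the $L_x$, and morphisms extend uniquely. As $X$ is tame, its covering spaces are its local systems.
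\end{proof}

\subsection{The fundamental biset}
\begin{defn}[Complexes of bisets]
Let $\fY,\fX$ be complexes of groups over $J,I$. A \emph{complex of bisets} $\fB$ between them consists of
\begin{itemize}
\item a small category $K$, with functors $\lambda\colon K\to J$ and $\rho\colon K\to I$;
\item a set $B_z$ for every object $z$ of $K$;
\item for every arrow $e\colon z\to z'$ and all $s\in\fY(\lambda(e))$, $t\in\fX(\rho(e))$, a map $B_z\to B_{z'}$, written $b\mapsto s^{-1}bt$ and functorial in $(s,e,t)$.
\end{itemize}
Taking $e=1_z$ makes $B_z$ a $G_{\lambda(z)}$-$G_{\rho(z)}$-biset. The \emph{fundamental biset} $\pi_1(\fB,\dagger,*)$ is the set of triples $(q,b,p)$, with $q\in\pi_1(\fY,\dagger,\lambda(z))$, $b\in B_z$ and $p\in\pi_1(\fX,\rho(z),*)$, modulo
\begin{equation}\label{eq:rel}
(q,b,p)=(qs,\,s^{-1}bt,\,t^{-1}p)\qquad\text{for all }(s,e,t)\text{ as above}.
\end{equation}
\end{defn}

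\subsection{Covering bisets}
\begin{defn}[Covering complexes]
The complex $\fB$ is \emph{covering} if
\begin{itemize}
\item[(C1)] every $B_z$ is left-free;
\item[(C2)] every arrow of $I$ starting at $\rho(z)$ has a unique $\rho$-preimage starting at $z$;
\item[(C3)] for every arrow $t$ of $\fX$ ending at $\rho(z')$, every element of $B_{z'}$ has the form $s^{-1}bt$, with $e\colon z\to z'$ above $[t]$, $s\in\fY(\lambda(e))$ and $b\in B_z$. Here $e$ is unique, and $(s,b)$ is unique up to $(s,b)\mapsto(hs,hb)$ with $h\in G_{\lambda(z)}$.
\end{itemize}
\end{defn}
After barycentric subdivision, the graphs of bisets of~\cite[\S\S3.3--3.5]{bd1}, their fundamental bisets and their covering condition are the $1$-dimensional case of these notions.

\begin{lem}[Canonical form]\label{lem:canonical}
If $\fB$ is covering, then the sets
\[\Phi(x)=\bigsqcup_{\rho(z)=x}\pi_1(\fY,\dagger,\lambda(z))\otimes_{G_{\lambda(z)}}B_z\]
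form a local system on $\fX$, and $\pi_1(\fB,\dagger,*)\cong\Phi(*)$.
\end{lem}
\begin{proof}
An arrow $t$ acts by $q\otimes b\mapsto qs\otimes s^{-1}bt$, where $e$ is the lift of $[t]$ given by (C2) and $s\in\fY(\lambda(e))$ is arbitrary. This is well defined and functorial, and it is bijective by (C3). By~\eqref{eq:rel}, the fundamental biset is the set of pairs $(u,p)$ with $u\in\Phi(x)$ and $p\in\pi_1(\fX,x,*)$, modulo $(u,p)=(ut,t^{-1}p)$. The map $(u,p)\mapsto up$ identifies it with $\Phi(*)$.
\end{proof}

A $G$-$G$-biset $B$ has a \emph{cyclic decomposition} if it is the fundamental biset of a finite covering complex with $\fY=\fX$ and $\pi_1(\fX,*)\cong G$, in which all $G_x$ are cyclic and all $B_z$ are transitive. We say that $B$ \emph{acts} on a simplicial $G$-complex $\Delta$ if every $b\in B$ defines a simplicial self-map of $\Delta$, with $(hbg)\xi=h(b(g\xi))$.

\begin{prop}\label{prop:actions}
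Let $B$ be a left-free $G$-$G$-biset of finite rank.
\begin{enumerate}
\item If $B$ has a cyclic decomposition, then it acts on a connected cocompact $G$-graph with cyclic vertex stabilizers. If the decomposition has dimension at most $1$, this graph is a tree.
\item Suppose that $B$ acts on a simply connected cocompact $G$-complex $\Delta$, in which the stabilizer of each simplex is cyclic and fixes it pointwise. Then $B$ has a cyclic decomposition of dimension $\dim\Delta$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The vertices are the pairs $(x,pG_x)$ with $p\in\pi_1(\fX,*,x)$. Join $(x,pG_x)$ to $(x',ptG_{x'})$ for every arrow $t\colon x\to x'$. The latter vertex depends only on the former and on $[t]$, so the graph is cocompact. It is connected, and its vertex stabilizers are conjugates of the images of the $G_x$. In dimension $1$ it is the Bass--Serre tree of the graph of these images.

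For $b\in B=\Phi(*)$ write $bp=q\otimes b_z\in\Phi(x)$ with $b_z\in B_z$, and put $b(x,pG_x)=(\lambda(z),qG_{\lambda(z)})$. Replacing $p$ by $pt$ replaces $q$ by $qs$ for an arrow $s$. So $b$ is well defined and simplicial, and the compatibility with $G$ is clear.

(2) Choose representatives $\sigma_x$ of the orbits of simplices, with stabilizers $G_x$. The arrows $x\to x'$ of $\fX$ are the $t\in G$ with $t\sigma_{x'}\subseteq\sigma_x$. The arrows of $I$ starting at $x$ are the faces of $\sigma_x$. The $G$-covering of $\fX$ defined by the functor $\fX\to G$ is equivalent to the poset of simplices of $\Delta$. It is therefore simply connected, and $\pi_1(\fX,*)=G$.

The objects of $K$ are the triples $z=(y,B_z,x)$, where $B_z=G_ybG_x\subseteq B$ for some $b$ with $b\sigma_x=\sigma_y$. Put $\lambda(z)=y$ and $\rho(z)=x$. For given $x$ these objects correspond to the finite set $G\backslash B/G_x$. The arrows starting at $z$ are the faces $\tau$ of $\sigma_x$. The functor $\rho$ sends such an arrow to $\tau$, and $\lambda$ sends it to the face $b\tau$ of $\sigma_y$, which does not depend on $b\in B_z$. If $\tau=t\sigma_{x'}$ and $b\tau=s\sigma_{y'}$, then the product $s^{-1}B_zt$, computed in $B$, lies in a single double coset $B_{z'}$. This defines the target $z'$ and the structure maps.

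Conditions (C1) and (C2) are clear. In (C3), given $t$ and $b'\in B_{z'}$, the element $b=sb't^{-1}$ must send $\sigma_x$ to a representative $\sigma_y$. This determines $y$, and $s$ up to $G_y$; and then $s\sigma_{y'}=bt\sigma_{x'}\subseteq\sigma_y$, as required. In the same way multiplication $\Phi(x)\to B$ is a bijection, compatible with both actions. Conclude by Lemma~\ref{lem:canonical}.
\end{proof}

\section{Correspondences}
\subsection{The biset of a correspondence}
Let $f\colon Z\to X$ and $i\colon Z\to Y$ be continuous, with $X,Y$ path connected and based at $*,\dagger$. The sets
\[L(w)=\pi_1(Y,\dagger,i(w))\times\pi_1(X,f(w),*),\qquad w\in Z,\]
form a local system on $Z$. The biset $B(f,i)$ is $\bigsqcup_wL(w)$ modulo transport, see~\cite[\S4.1]{bd1}. We write its elements as triples $(\delta,w,\gamma)$.

Consider covers $(U_x)_{x\in I}$, $(V_y)_{y\in J}$, $(W_z)_{z\in K}$ of $X,Y,Z$, with all $U_x,V_y$ path connected and with $*,\dagger$ among their basepoints. They are \emph{compatible} if order-preserving maps $\lambda,\rho$ are given with $i(W_z)\subseteq V_{\lambda(z)}$ and $f(W_z)\subseteq U_{\rho(z)}$. Let $B_z$ be the biset of $V_{\lambda(z)}\leftarrow W_z\to U_{\rho(z)}$, and put
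\[s^{-1}(\delta,w,\gamma)t=(s^{-1}\#\delta,\,w,\,\gamma\#t).\]
This defines a complex of bisets $\fB$. It has a \emph{reduced} version, in which paths are taken up to homotopy in $Y$ and $X$. Concatenation defines a map
\[\theta\colon\pi_1(\fB,\dagger,*)\to B(f,i),\]
equivariant on both sides. If $f$ is a covering and the $W_z$ are the path components of the $f^{-1}(U_x)$, then $\fB$ is covering, by unique lifting of paths.

\subsection{Van Kampen's theorem for correspondences}
\begin{lem}\label{lem:colim}
Assume that the conclusion of Proposition~\ref{prop:groups} holds for $X$ and $Y$. Then $\pi_1(\fB,\dagger,*)$ is the set of pairs $(z,\ell)$ with $\ell\in L(w)$ and $w\in W_z$, modulo transport within $W_z$ and $(z,\ell)=(z',\ell)$ for $z\le z'$.
\end{lem}
\begin{proof}
Send $(q,(\delta,w,\gamma),p)$ to $(z,\ell)$ with $\ell=(q\#\delta,\gamma\#p)$. Conversely, given $(z,\ell)$, choose paths $\delta$ in $V_{\lambda(z)}$ and $\gamma$ in $U_{\rho(z)}$ that connect $i(w)$ and $f(w)$ with the basepoints. Then $\ell$ determines $q$ and $p$. Other choices change the triple by a relation~\eqref{eq:rel} with $e=1_z$. Moving $w$ in $W_z$, with $\delta$ and $\gamma$ following, does not change the triple. The remaining relations~\eqref{eq:rel} become $(z,\ell)=(z',\ell)$.
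\end{proof}

\begin{thm}[Van Kampen's theorem for correspondences]\label{thm:vk}
Consider compatible covers that are $1$-complete on $X$ and $Y$, and $0$-complete on $Z$. Then $\theta$ is an isomorphism in each of the following cases:
\begin{itemize}
\item[(a)] the three covers are open;
\item[(b)] $X$ and $Y$ are tame, each of the three covers is open or closed, and the pieces of closed covers of $X$ and $Y$ are tame.
\end{itemize}
For the reduced complex, the last condition in \textup{(b)} may be omitted.
\end{thm}
\begin{proof}
Proposition~\ref{prop:groups} and Lemma~\ref{lem:colim} apply. Since each $K_w$ is connected, the index $z$ may be forgotten. So $\pi_1(\fB,\dagger,*)$ is the quotient of $\bigsqcup_wL(w)$ by the relation $\sim$ generated by transport along paths that lie in one piece. We must show that transport along any path respects the classes of $\sim$. If the cover of $Z$ is open, it suffices to subdivide the path.

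Let it be closed. As $X$ and $Y$ are tame, $\bigsqcup_wL(w)$ is a covering space of $Z$, namely the pullback of the universal covering of $Y\times X$. Transport is path lifting. Take $\ell\in L(w)$, and a sheet through $\ell$ above an open set $N\ni w$. In each $W_z\ni w$ choose a path connected neighbourhood $N_z\subseteq N$ of $w$. The cover is closed and locally finite, so $\bigcup N_z$ is a neighbourhood of $w$ in $Z$. Its lift to the sheet lies in the class of $\ell$. Thus the classes are open, and every lifted path stays in one of them.
\end{proof}

\begin{cor}\label{cor:open}
Let $(f,i)$ be any correspondence between path connected spaces, and let $(X_\alpha)$, $(Y_\beta)$ be any families of open sets covering $X,Y$. Then $B(f,i)$ is the fundamental biset of a complex of bisets between complexes of groups of dimension at most $2$. Their groups are the fundamental groups of the path components of the intersections of at most three $X_\alpha$, respectively $Y_\beta$.
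\end{cor}
\begin{proof}
Let $I$ consist of the pairs $(\sigma,C)$, where $\sigma$ is a set of one, two or three indices and $C$ is a path component of $\bigcap_{\alpha\in\sigma}X_\alpha$. Put $U_{(\sigma,C)}=C$, and $(\sigma,C)\le(\sigma',C')$ if $\sigma\supseteq\sigma'$ and $C\subseteq C'$. Each $I_p$ is the poset of faces of the $2$-skeleton of a simplex, so it is simply connected. Define $J$ likewise, and put $K=J\times I$ and $W_{(y,x)}=i^{-1}(V_y)\cap f^{-1}(U_x)$. Then $K_w=J_{i(w)}\times I_{f(w)}$ is connected, and Theorem~\ref{thm:vk}(a) applies.
\end{proof}

\begin{thm}[Exact criterion]\label{thm:criterion}
Assume that the conclusion of Proposition~\ref{prop:groups} holds for $X$ and $Y$. Let the $W_z$ be path connected, with basepoints $w_z$ and complex of groups $\fZ$. Then $\theta$ is an isomorphism if and only if
\begin{itemize}
\item the components of $K$ correspond bijectively to the path components of $Z$, and
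\item for every $z$, the groups $\pi_1(\fZ,z)$ and $\pi_1(Z,w_z)$ have the same image in $\pi_1(Y,i(w_z))\times\pi_1(X,f(w_z))$.
\end{itemize}
\end{thm}
\begin{proof}
By Lemma~\ref{lem:colim}, the fundamental biset is the disjoint union of the sets $L(w_z)/\pi_1(\fZ,z)$, with one $z$ per component of $K$. The biset $B(f,i)$ is the disjoint union of the sets $L(w)/\pi_1(Z,w)$, with one $w$ per path component of $Z$. The map $\theta$ sends each summand onto a summand. Both groups act on $L(w_z)$ through $\pi_1(Y,i(w_z))\times\pi_1(X,f(w_z))$, which acts simply transitively. So they have the same orbits exactly when they have the same image.
\end{proof}
For finite $1$-dimensional covers, the van Kampen theorem for groups of~\cite[\S3.2]{bd1} gives the assumption and both conditions. We recover the main theorem of~\cite{bd1}.

\begin{exple}
The hypotheses of Theorem~\ref{thm:vk} are needed.

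(i) Let $X,Y,Z$ and all pieces be points. Then $\pi_1(\fX)=\pi_1(I)$; and if $I,J$ are simply connected, then $\pi_1(\fB)=\pi_0(K)$. So the completeness conditions cannot be weakened.

(ii) Let $X,Y$ be points and $Z=[0,1]$. Cover $Z$ by $W_0$, $W_1$ and $W_0\cap W_1$, where $W_j$ is the closure of the union of the intervals $[\frac1{n+1},\frac1n]$ with $n\equiv j\bmod2$. Then $\pi_1(\fB)$ has two elements, while $B(f,i)$ has one. Here the pieces are not locally path connected. Replacing them by their components gives the same failure for a cover that is not locally finite.

(iii) Griffiths' space~\cite{griffiths} is a union of two closed, locally path connected cones meeting in a point, and it is not simply connected. Its identity correspondence shows that $X$ and $Y$ must be tame in~(b).
\end{exple}

\section{Dynamical systems}
\subsection{Thurston maps}\label{ss:thurston}
A \emph{Thurston map} is an orientation-preserving branched covering $f$ of $S^2$ of degree at least $2$, with a finite forward invariant set $A$ containing its critical values. We assume $\#A\ge3$, since otherwise its biset is already cyclic. Fix a function $\ord\colon S^2\to\{1,2,\dots,\infty\}$, greater than $1$ exactly on $A$, such that $\ord(a)\deg_a(f)$ divides $\ord(f(a))$ for all $a$. The \emph{orbisphere group} $G$ is the quotient of $\pi_1(S^2\setminus A)$ by the $\ord(a)$-th powers of small loops around the points $a\in A$ of finite order. We write $B(f)$ for the biset of $f\colon S^2\setminus f^{-1}(A)\to S^2\setminus A$ and the inclusion, with both actions pushed forward to $G$. It is left-free of rank $\deg f$. The choice $\ord=\infty$ on $A$ gives the group of the punctured sphere. The minimal choice on the post-critical set gives the group used in~\cite[\S5.2]{bd1}.

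We recall the decomposition along multicurves, see~\cite{pilgrim,bd4}. A multicurve $\CC$, possibly empty, is \emph{invariant} if the essential curves of $f^{-1}(\CC)$ represent exactly the isotopy classes in $\CC$. Collapsing each boundary curve of a component of $S^2\setminus\CC$ to a marked point gives a \emph{small sphere} $S$, with at least three marked points. Exactly one component of $S^2\setminus f^{-1}(\CC)$ agrees with that component up to isotopy and up to removing discs with at most one point of $A$; we call it \emph{essential}. The complement of the essential components consists of such discs, of annuli disjoint from $A$ and parallel to curves of $\CC$, and of single curves. Restricting $f$ to the essential components gives \emph{small maps} $f_S\colon S\to f(S)$. Their compositions along cycles are the \emph{return maps}.

An \emph{affine map} is the quotient of a map $u\mapsto\Lambda u+v$ of $\mathbb R^2$ by $\Z^2\rtimes\{\pm1\}$, for an integer matrix $\Lambda$ with $\det\Lambda\ge2$. It may carry extra marked points. Its \emph{eigenvalues} are those of $\Lambda$. The orbifold of an affine map has signature $(2,2,2,2)$. Conversely, a Thurston map with this signature lifts to a torus, so it has a matrix $\Lambda$, defined up to sign and conjugacy.

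\begin{defn}[Anosov pieces]
A self-map of a marked sphere is \emph{Anosov} if it is combinatorially equivalent to a pseudo-Anosov homeomorphism, or to an affine map with an eigenvalue of modulus less than $1$. An \emph{Anosov piece} of $f$ is an Anosov return map of an invariant multicurve.
\end{defn}

\begin{thm}\label{thm:thurston}
For every Thurston map $f$ and every choice of $\ord$, the following are equivalent:
\begin{enumerate}
\item $B(f)$ has a cyclic decomposition;
\item $B(f)$ has a cyclic decomposition of dimension at most $2$;
\item $f$ has no Anosov piece;
\item some maximal invariant multicurve has no Anosov return map.
\end{enumerate}
\end{thm}
The implications $(2)\Rightarrow(1)$ and $(3)\Rightarrow(4)$ are clear. We prove $(4)\Rightarrow(2)$ in \S\S\ref{ss:models}--\ref{ss:glue} and $(1)\Rightarrow(3)$ in~\S\ref{ss:anosov}.

An Anosov map has no periodic critical point. So an Anosov piece is either the whole map or has a Levy cycle in its boundary. In particular, (2) holds for all post-critically finite rational maps, and for all Levy-free maps that are not themselves Anosov.

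\begin{lem}\label{lem:pieces}
Let $g$ be a return map of a maximal invariant multicurve $\CC$, and suppose that $g$ is not Anosov. Then $g$ is combinatorially equivalent to a homeomorphism of finite order, to a rational map, or to an affine map with both eigenvalues of modulus greater than $1$.
\end{lem}
\begin{proof}
There is no non-empty multicurve $\mathcal D$ with $\mathcal D\subseteq g^{-1}(\mathcal D)$ up to isotopy. Indeed, $\CC$ together with $\mathcal D$ and its pullbacks along the cycle would be a multicurve contained in its own preimage. Its iterated preimages would increase to an invariant multicurve larger than $\CC$.

If $g$ is a homeomorphism, it is thus irreducible, and has finite order up to isotopy by the Nielsen--Thurston classification. Otherwise $g$ has no Thurston obstruction, because an irreducible obstruction is contained in its own preimage. We use three theorems on marked Thurston maps.
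\begin{itemize}
\item An unobstructed map of signature other than $(2,2,2,2)$ is equivalent to a rational map~\cite[Theorem~2.1]{bct}.
\item If a $(2,2,2,2)$-map has empty canonical obstruction, then its two eigenvalues are equal or non-integer~\cite[Theorem~5.6]{selinger}. In particular neither is $\pm1$.
\item A $(2,2,2,2)$-map with no eigenvalue $\pm1$ and no degenerate Levy cycle is equivalent to an affine map~\cite[Main Theorem~II]{sy}.
\end{itemize}
In the affine case no eigenvalue has modulus $1$, since non-real eigenvalues have modulus $\sqrt{\deg g}$.
\end{proof}

\subsection{Models}\label{ss:models}
In \S\S\ref{ss:models}--\ref{ss:glue} we work with the free groups of punctured spheres, and pass to the orbisphere group at the end.

Let $(S,A)$ be a sphere with at least three marked points, and $G=\pi_1(S\setminus A)$. Let $\pi\colon\overline S\to S$ be the universal covering of $S\setminus A$, completed by its \emph{cusps} above $A$. The stabilizer $G_c$ of a cusp $c$ is a maximal cyclic subgroup, and it determines $c$.

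Let $g\colon(S',A')\to(S,A)$ be a branched covering with $g(A')\subseteq A$ and critical values in $A$. Its biset $B(g)$ is the set of continuous maps $b\colon\overline S\to\overline{S'}$ with $g\circ\pi\circ b=\pi$, on which $G'=\pi_1(S'\setminus A')$ and $G$ act by composition. Indeed such a map is determined by the image of the basepoint, which is a class of paths ending at a preimage of the basepoint.

\begin{defn}[Models]
A \emph{model} of $(S,A)$ is a simply connected cocompact simplicial $G$-complex $\Delta$ with cyclic vertex stabilizers, together with
\begin{itemize}
\item a $G$-invariant colouring of the vertices by $0,1,2$, in which adjacent vertices have different colours;
\item an equivariant choice of a \emph{distinguished} vertex $v_c$ of colour $2$ for every cusp $c$.
\end{itemize}
A \emph{morphism} of models is an equivariant simplicial map that sends each $v_c$ to $v_c$. It need not preserve colours.
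\end{defn}
A model has dimension at most $2$, the stabilizer of a simplex fixes it pointwise, and the stabilizer of $v_c$ is exactly $G_c$. For a subgroup $N\le G$, let $N\backslash\Delta$ be the complex whose vertices are the orbits of vertices and whose simplices are the images of simplices.

\begin{lem}\label{lem:quotient}
If $N$ is generated by elements that fix a vertex, then $N\backslash\Delta$ is simply connected.
\end{lem}
\begin{proof}
Edge paths lift to $\Delta$. So sending $n$ to the image of a path from $v$ to $nv$ defines an epimorphism $N\to\pi_1(N\backslash\Delta)$. If $n$ fixes $u$, and $p$ is a path from $v$ to $u$, then we may use $p\#(np)^{-1}$, whose image is trivial.
\end{proof}

The \emph{pullback} $g^*\Delta=B(g)\otimes_G\Delta$ has simplices $b\otimes\sigma$, and distinguished vertices $v_{bc}=b\otimes v_c$ whenever $bc$ is a cusp. It is a model of $(S',A')$. To see this, fix $b_0\in B(g)$. The equation $b_0k=\phi(k)b_0$ defines a homomorphism $\phi\colon G_1\to G'$ on a finite-index subgroup $G_1\cong\pi_1(S'\setminus g^{-1}(A))$ of $G$. It is the epimorphism that fills in the punctures outside $A'$. Hence $g^*\Delta=\ker\phi\backslash\Delta$, and Lemma~\ref{lem:quotient} applies. Stabilizers in $g^*\Delta$ are images of cyclic groups, and the cusps of $(S',A')$ are the $\ker\phi$-orbits of the cusps above $A'$.

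Pullback is compatible with composition, and depends only on the isotopy class of $g$. For a self-map $g$, a morphism $g^*\Delta\to\Delta$ is the same as an action of $B(g)$ on $\Delta$ such that $bv_c=v_{bc}$ whenever $bc$ is a cusp.

\subsection{Models from geometric maps}
We use the nerve of a fine cover, and cone off the cusps in the spirit of~\cite{farb}.

\begin{prop}\label{prop:geometric}
If $g\colon(S,A)\to(S,A)$ is of one of the three kinds in Lemma~\ref{lem:pieces}, then there is a model $\Delta$ with a morphism $g^*\Delta\to\Delta$.
\end{prop}
\begin{proof}
If $g$ has finite order, take an invariant triangulation with $A$ among its vertices, and lift its barycentric subdivision to $\overline S$. Give colour $2-k$ to the barycentres of $k$-cells, and put $v_c=c$. From now on $g$ is rational or affine, and $B=B(g)$.

\smallskip\noindent\emph{The metric.}
Let $A_F$ be the set of marked points in the Fatou set, empty in the affine case, and let $A_J=A\setminus A_F$. Each $a\in A_F$ is the centre of its Fatou component $U_a$ and the only marked point in it. In B\"ottcher coordinates, $g\colon U_a\to U_{g(a)}$ is a power map of the unit disc. Remove the discs $\{|z|<\frac12\}$ of these components from $S$. We obtain a compact surface $\MM$ with $g^{-1}(\MM)\subseteq\MM$. The orbifold metric~\cite[\S19]{milnor}, or a suitable norm in the affine case, induces a length metric on $\MM$ in which lifting by $g$ multiplies lengths by at most some $\kappa<1$.

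Lift this metric to $\overline\MM=\pi^{-1}(\MM)$. Then every $b\in B$ is a $\kappa$-Lipschitz self-map of $\overline\MM$. The group $G$ acts by isometries with compact quotient. It acts freely and properly outside the set $C_0=\pi^{-1}(A_J)$ of cusps in $\overline\MM$. For $k\ge1$ let $C_k=\pi^{-1}\bigl(g^{-k}(A_J)\setminus g^{1-k}(A_J)\bigr)$. Thus $bC_0\subseteq C_0\cup C_1$, and $bC_k\subseteq C_{k+1}$ for $k\ge1$.

\smallskip\noindent\emph{The cover.}
Fix $n\ge1$ with $2\kappa^n\le1$. Fix $r>0$ such that distinct points of $C_0\cup\dots\cup C_n$ are at least $5r$ apart. Let $V\subset\overline\MM$ be the preimage of a finite set, such that every point is at distance less than $(1-\kappa)r$ from $V$. We call \emph{members} the following open balls, indexed by their kind and their centre:
\begin{itemize}
\item $D(x,2\kappa^kr)$ for $x\in C_k$ and $0\le k\le n$;
\item $D(x,r)$ for $x\in V$ with $d(x,C_0)>r$.
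\end{itemize}
Every ball of radius $\kappa r$ lies in a member. Indeed it lies in some $D(x,r)$ with $x\in V$, and if this is not a member, then it lies in $D(c,2r)$ for some $c\in C_0$. In particular the members cover $\overline\MM$.

For each $b\in B$ and each member $U$ we choose a member $b\cdot U\supseteq b(U)$. If $U$ is of the first kind, with centre $x\in C_k$ and $k<n$, take the member of the first kind centred at $bx$. Otherwise $U$ has radius at most $r$ and trivial stabilizer, and $b(U)$ lies in some member. As $B$ is left-free, these choices can be made so that $(hbk)\cdot U=h(b\cdot kU)$ for all $h,k\in G$.

There are finitely many orbits of members. Those not centred in $C_0$ stay at a definite distance from $C_0$, and are relatively compact in $\overline\MM\setminus C_0$. Those centred in $C_0$ are at least $r$ apart. Hence the cover is locally finite. By compactness of $\MM$ there is $\delta>0$ with the following property, where sets of diameter at most $\delta$ are called \emph{small}: a small set meets finitely many members, and the finite collections of members so obtained fall into finitely many $G$-orbits.

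For $Q\subseteq\overline\MM$, let $\Gamma(Q)$ be the graph whose vertices are the members meeting $Q$, two of them being adjacent if they have a common point in $Q$. It is connected if $Q$ is. The graph $\Gamma=\Gamma(\overline\MM)$ is cocompact, $B$ acts on it, and $b\cdot\Gamma(Q)\subseteq\Gamma(bQ)$.

\smallskip\noindent\emph{The cusps.}
For $c\in C_0$ put $Q_c=\{c\}$. For a cusp $c$ above $a\in A_F$, let $Q_c$ be the intersection of $\overline\MM$ with the component of $\pi^{-1}(U_a)$ containing $c$. These sets are connected, and $bQ_c\subseteq Q_{bc}$ whenever $bc$ is a cusp.

We claim that $Q_c$ is a union of finitely many $G_c$-orbits of small sets. The part of a radius of $U_a$ lying in $g^{-m}(\MM)\setminus g^{-m-1}(\MM)$ is mapped by $g^m$ to a radial segment in one of finitely many compact annuli. So it has length $O(\kappa^m)$. Summing over large $m$, we see that $Q_c$ lies within $\delta/4$ of a subset that is compact modulo $G_c$. This proves the claim. In particular $\Gamma(Q_c)$ is finite modulo $G_c$.

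Suppose that $bc$ is not a cusp. For $k$ in a finite-index subgroup of $G_c$ we have $bk=hb$ with $h\in G$. Then $h$ fixes $bc$, so $h=1$. Hence $bQ_c$ is a finite union of small sets, and is bounded.

Let $\mathcal Q$ consist of all small sets, and of all sets $b_1\cdots b_mQ_c$ with $m\ge1$ for which $b_mc$ is not a cusp. This family is stable under $G$ and $B$. For each $m$, the sets of the second sort fall into finitely many orbits, and for large $m$ they are small. So the graphs $\Gamma(Q)$ with $Q\in\mathcal Q$ are finite, and fall into finitely many orbits.

\smallskip\noindent\emph{The model.}
An \emph{ordinary face} is a non-empty connected subgraph of some $\Gamma(Q)$ with $Q\in\mathcal Q$. For each cusp $c$ we add one more face $v_c$, with underlying subgraph $\Gamma(Q_c)$. Let $\Delta$ be obtained from the barycentric subdivision of $\Gamma$ by attaching a cone over the subgraph of each face. Give colours $0,1,2$ to the vertices of $\Gamma$, its edges, and the faces respectively.

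We have shown that $\Delta$ is cocompact. The stabilizer of a member is trivial or some $G_c$. The stabilizer of an edge or of an ordinary face is therefore virtually cyclic, hence cyclic since $G$ is free.

The members, with $C_0$ removed, form a cover of the simply connected space $\overline\MM\setminus C_0$ by path connected open sets. So their nerve is simply connected. The boundary of each triangle of the nerve is an ordinary face, and all faces are connected. Hence $\Delta$ is simply connected.

An element $b$ sends an ordinary face to its image in $\Gamma$, which is again an ordinary face. It sends $v_c$ to $v_{bc}$ if $bc$ is a cusp, and to the ordinary face $b\cdot\Gamma(Q_c)$ otherwise. This respects incidence, and defines the required action.
\end{proof}

\subsection{Models from multicurves}\label{ss:glue}
\begin{proof}[Proof of $(4)\Rightarrow(2)$ in Theorem~\ref{thm:thurston}]
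Let $\CC$ be as in (4), and assume first that $\ord=\infty$ on $A$. Choose one small sphere in each cycle, and give it a model by Lemma~\ref{lem:pieces} and Proposition~\ref{prop:geometric}. For all other small spheres put $\Delta_S=f_S^*\Delta_{f(S)}$ recursively. We then have morphisms
\begin{equation}\label{eq:small}
f_S^*\Delta_{f(S)}\to\Delta_S\qquad\text{for all }S.
\end{equation}

The multicurve splits $G$ as a tree of groups with vertex groups $G_S$. Take a copy of the appropriate $\Delta_S$ for each vertex of the Bass--Serre tree. For each edge, identify the two distinguished vertices that correspond to it. The result $\Delta$ is a tree of simply connected complexes glued at points, and a glued vertex is stabilized by the cyclic edge group. So $\Delta$ is a model of $(S^2,A)$. We still call the glued vertices distinguished. Distinct distinguished vertices have distinct stabilizers.

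Let $\phi\colon G_1=\pi_1(S^2\setminus f^{-1}(A))\to G$ be as in~\S\ref{ss:models}. To make $B(f)$ act, we need a $\phi$-equivariant simplicial map $\Delta\to\Delta$. As a $G_1$-complex, $\Delta$ is glued in the same way along the curves of $f^{-1}(\CC)$. Lift the finite tree dual to these curves to the Bass--Serre tree. Each component $R$ of $S^2\setminus f^{-1}(\CC)$ then has a group $G_R\le G_1$ and a subcomplex $\Delta_R\subseteq\Delta$. Each curve $\gamma$ of $f^{-1}(\CC)$ has a group $G_\gamma\le G_1$ and a vertex $v_\gamma$. It suffices to give maps $\Delta_R\to\Delta$, equivariant along $\phi|_{G_R}$, that agree at the $v_\gamma$.

Let $R$ be essential, corresponding to $S$. Then $\phi(G_R)$ is the stabilizer of a copy of $\Delta_S$. We map to this copy by the quotient map $\Delta_R\to f_S^*\Delta_{f(S)}$ followed by~\eqref{eq:small}. For a boundary curve $\gamma$ of $R$, the image of $v_\gamma$ is fixed by $\phi(G_\gamma)$. If $\phi(G_\gamma)\ne1$, that image is the distinguished vertex with stabilizer $\phi(G_\gamma)$, because~\eqref{eq:small} is a morphism.

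Let $E$ be a component of the complement of the essential components, and $\gamma$ a boundary curve of $E$. Since $E$ is a disc with at most one point of $A$, an annulus with none, or a curve, we have $\phi(G_R)\le\phi(G_\gamma)$ for all $R\subseteq E$. Send all these $\Delta_R$ to the image of $v_\gamma$. If $E$ is an annulus or a curve, its two sides have the same non-trivial group $\phi(G_\gamma)$, so they prescribe the same vertex. Thus $B(f)$ acts on $\Delta$.

For general $\ord$, let $N$ be the kernel of the map from $\pi_1(S^2\setminus A)$ to the orbisphere group. It is generated by elements of the cusp groups, so $N\backslash\Delta$ is simply connected by Lemma~\ref{lem:quotient}. It is still coloured, with cyclic stabilizers. The divisibility condition on $\ord$ gives $bN\subseteq Nb$ for all $b$, so the action descends. Apply Proposition~\ref{prop:actions}(2).
\end{proof}

\subsection{Anosov pieces}\label{ss:anosov}
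Now $G$ is again the orbisphere group. If $G$ acts on a connected graph $\Delta$, write $\|h\|=\lim_nd(\xi,h^n\xi)/n$. This is a class function with $\|h^m\|=|m|\,\|h\|$, so it is defined on closed curves. The infinite stabilizers let long curves have small $\|\cdot\|$. The next lemma shows that this happens only along finitely many geodesics. Its proof adapts the construction of quasimorphisms in~\cite{bg}.

\begin{lem}\label{lem:length}
Let $G$ be a convex cocompact Fuchsian group acting cocompactly on a connected graph $\Delta$, with cyclic vertex stabilizers. There are a constant $C$ and a continuous $G$-invariant function $\varphi\ge0$ on the unit tangent bundle of $\HH^2$, vanishing only above finitely many closed geodesics of $G\backslash\HH^2$, such that
\[\int_\gamma\varphi\le C\|\gamma\|\qquad\text{for every closed geodesic }\gamma.\]
\end{lem}
\begin{proof}
Let $E$ be the set of unit vectors tangent, in either direction, to the axes of the infinite vertex stabilizers. Put $\varphi=\min\{1,d(\cdot,E)\}$, and let $n(x,y)$ be its integral along the segment $[x,y]$.

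The incircle of a geodesic triangle cuts its sides into three pairs of segments of equal length. In a pair of length at least $1$, the tangent vectors at distance $t$ from the incircle are $O(e^{-t})$ apart. The function $\varphi$ is bounded, Lipschitz and invariant under reversal, so its integrals over the two segments of a pair differ by a bounded amount. Hence $n(x,z)\le n(x,y)+n(y,z)+C_0$ for a constant $C_0$.

Fix $o\in\HH^2$. The function $\nu(h)=n(o,ho)+C_0$ is subadditive on $G$. It is bounded on each vertex stabilizer, since $\varphi$ vanishes along the axis of an infinite one. Following an edge path from $\xi$ to $h\xi$, we write $h$ as a product of $O(d(\xi,h\xi)+1)$ factors. Each factor lies in a fixed finite set or in one of finitely many vertex stabilizers. So $\nu(h)\le C(d(\xi,h\xi)+1)$. Apply this to $h=\gamma^k$, divide by $k$ and let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of $(1)\Rightarrow(3)$ in Theorem~\ref{thm:thurston}]
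Let $B(f)$ act on a graph $\Delta$ as in Proposition~\ref{prop:actions}(1). Simplicial maps do not increase distances, so $bh=h'b$ implies $\|h'\|\le\|h\|$. In terms of curves,
\begin{equation}\label{eq:lift}
\|\gamma'\|\le\|f\circ\gamma'\|\qquad\text{for every closed curve }\gamma'\text{ in }S^2\setminus f^{-1}(A).
\end{equation}
The same inequality follows for return maps. Suppose that $g\colon S\to S$ is an Anosov return map. Then $S$ has at least four marked points, so $\#A\ge4$. The orbisphere is therefore hyperbolic or of signature $(2,2,2,2)$.

In the affine case the matrix $\Lambda$ of $g$ has real eigenvalues of moduli $\mu_1<1<\mu_2$. They are irrational, since a rational eigenvalue would be a non-zero integer. So the eigenlines have irrational slopes.

\smallskip\noindent\emph{Signature $(2,2,2,2)$.}
Here $g=f$ is affine and $G=\Z^2\rtimes\{\pm1\}$. For a suitable $b$ we have $bw=(\Lambda^{-1}w)b$ for all translations $w\in\Lambda\Z^2$. The infinite vertex stabilizers are groups of translations, and define a finite set of rational directions. If $w\in\Lambda\Z^2$ fixes $\xi$, then $\Lambda^{-1}w$ fixes $b\xi$; so this set is invariant under $\Lambda^{-1}$. No rational direction is periodic, so it is empty. Thus $G$ acts properly and cocompactly, and $\|w\|$ is comparable to $|w|$ on $\Z^2$. Applying~\eqref{eq:lift} $n$ times to $(\det\Lambda)^nw$ shows that $|\Lambda^{-n}w|$ is bounded for every $w\in\Z^2$. This contradicts $\mu_1<1$.

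\smallskip\noindent\emph{Hyperbolic signature.}
Realize $G$ as a convex cocompact Fuchsian group, with funnels at the points of infinite order. Replace $g$ by its pseudo-Anosov or affine representative. Then $S$ has a half-translation structure with local coordinates $(x,y)$, in which $g$ multiplies $|dx|$ by $\mu_1<1$ and $|dy|$ by $\mu_2>1$. Cone angles $\pi$ occur only at marked points. No horizontal or vertical leaf is closed, and none joins two singular or marked points. This is standard for pseudo-Anosov maps. For affine maps it holds because the marked points, being preperiodic, have rational coordinates in $\mathbb R^2$.

By Masur's theorem~\cite{masur}, such a surface contains a flat cylinder. Let $\gamma$ be a closed straight line in it that avoids the marked points. It is neither horizontal nor vertical.

The orbifold group of $S$, with the curves of the multicurve counted as points of infinite order, embeds in $G$. Let $H$ be a torsion-free subgroup of finite index in it, and $\Sigma$ the compact convex core of $H\backslash\HH^2$. The interior of $\Sigma$ is a finite branched cover of $S$ minus its points of infinite order. The flat structure lifts to it, with cone angles at least $2\pi$. Let $\mathcal F_1,\mathcal F_2$ be the measured foliations $|dx|,|dy|$ on $\Sigma$.

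Let $\gamma_n$ be a component of the preimage in $\Sigma$ of $g^{-n}(\gamma)$, and $m_n$ its degree over $\gamma$. By~\eqref{eq:lift},
\begin{equation}\label{eq:upper}
\|\gamma_n\|\le m_n\|\gamma\|.
\end{equation}
The curve $\gamma_n$ is simple and transverse to both foliations. So it is essential and non-peripheral, and realizes its intersection numbers with them~\cite[Expos\'e~5]{flp}:
\[\langle\gamma_n,\mathcal F_1\rangle=m_n\mu_1^{-n}\int_\gamma|dx|,\qquad\langle\gamma_n,\mathcal F_2\rangle=m_n\mu_2^{-n}\int_\gamma|dy|.\]

We use standard facts on measured laminations of $\Sigma$, see~\cite{flp,bonahon}. Those of hyperbolic length $1$ form a compact set. Intersection numbers are continuous, and so is the associated length measure on the unit tangent bundle. First, the hyperbolic lengths satisfy $\ell(\gamma_n)\ge c\,m_n\mu_1^{-n}$ for some $c>0$. Next, along a subsequence $\gamma_n/\ell(\gamma_n)$ converges to a lamination $\omega$ of length $1$, and $\langle\omega,\mathcal F_2\rangle=0$. Since $\mathcal F_2$ has no closed leaf and no saddle connection, it meets every essential non-peripheral simple closed curve. So $\omega$ has no closed leaf.

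Take $\varphi$ from Lemma~\ref{lem:length}. A complete geodesic in the compact surface $\Sigma$ that covers a closed geodesic of $G\backslash\HH^2$ is itself closed. So $\varphi$ is positive on the leaves of $\omega$, and $\int\varphi\,d\omega>0$. For large $n$ in the subsequence, and some $c'>0$,
\[C\|\gamma_n\|\ge\int_{\gamma_n}\varphi\ge c'\ell(\gamma_n)\ge cc'\,m_n\mu_1^{-n}.\]
This contradicts~\eqref{eq:upper}.
\end{proof}

\subsection{Graphs do not suffice}\label{ss:graphs}
The dimension in Theorem~\ref{thm:thurston} cannot be lowered, either for minimal orbisphere groups or for groups of punctured spheres.

\begin{exple}
Let $f$ be a post-critically finite rational map without periodic critical points, and let $\ord$ be minimal. Then $B(f)$ has a cyclic decomposition of dimension $2$. The group $G$ acts properly and cocompactly on a plane, so it is one-ended; and it has torsion. Suppose that it acts on a tree with cyclic vertex stabilizers. On the minimal subtree all edge groups are infinite, so all vertex groups are infinite cyclic. Then $G$ is torsion-free, a contradiction. By Proposition~\ref{prop:actions}(1), there is no cyclic decomposition of dimension $1$.
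\end{exple}

\begin{exple}
Isotope $z\mapsto z^2$ to be the identity on a small disc $D$ around $1$. Let $A$ consist of $0$, $\infty$ and five points of $D$, with $\ord=\infty$ on $A$. Take curves $c_1,c_2$ in $D$ around two disjoint pairs of these points, and $c_3$ in $D$ around both curves but not around the fifth point. Let $f$ be the composition of our map with the Dehn twists about $c_1,c_2,c_3$. The multicurve $\{c_1,c_2,c_3,\partial D\}$ is invariant and maximal, and its small spheres have three marked points each. So $B(f)$ has a cyclic decomposition of dimension $2$.

Suppose that $B(f)$ acts on a tree with cyclic vertex stabilizers. Let $c$ represent one of the $c_j$. Choose loops $u,v$ in $D$ on its two sides, not commuting with $c$. By~\eqref{eq:lift}, the numbers $\|uc^nvc^{-n}\|$ are bounded as $n$ tends to infinity, for one choice of sign of $n$.

Assume that $c$ has an axis $L$. If $L\cap uL$ contained a ray, the free group $\langle c,ucu^{-1}\rangle$ of rank $2$ would fix an end. Its commutator subgroup would then be locally cyclic, which is absurd. So $L\cap uL$ is bounded, and likewise $L\cap vL$. It follows that $\|uc^nvc^{-n}\|\ge2|n|\,\|c\|-O(1)$, a contradiction.

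Hence $c_1$, $c_2$ and $c_3=c_1c_2$ each fix a vertex. By~\cite[\S I.6.5]{serre} the non-cyclic group $\langle c_1,c_2\rangle$ fixes a vertex. This is impossible, so there is no cyclic decomposition of dimension $1$.
\end{exple}

\begin{rem}
The first example uses torsion, and the second uses Levy cycles. We do not know whether the biset of every post-critically finite rational map, over the group of the punctured sphere, has a cyclic decomposition of dimension $1$.
\end{rem}

\end{document}
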